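\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Mor}[2]{\mathbf{Hom}_{#1}(C,#2)}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\OO}{\mathbb O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fn}{\mathfrak n}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

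\title{Elliptic curves on homogeneous spaces: the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be an elliptic curve and let $X$ be a rational homogeneous space. When $X$ has Picard number one, we determine all the degrees for which the scheme of morphisms from $C$ to $X$ is irreducible of the expected dimension. For arbitrary $X$, we show that this property holds as soon as every coordinate of the class exceeds $\dim X$.
\end{abstract}

\section*{Introduction}

Let $C$ be a smooth complex elliptic curve and let $X=G/P$ be a rational homogeneous space. Each component of the scheme $\Mor{\beta}{X}$ of morphisms of class $\beta$ has dimension at least $c_1(\beta)=-K_X\cdot\beta$. We ask when this scheme is irreducible of exactly that dimension. B.~Pasquier and N.~Perrin \cite{PP} gave sufficient conditions for minuscule varieties, quadrics and most adjoint varieties. We give a complete answer in Picard number one. Write $c_1(X)$ for the index, and define $d(X)$ by Tables 1 and 2.

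\begin{theo}\label{main}
Let $X$ be a rational homogeneous space of Picard number one and let $d\geq2$. The scheme $\Mor{d}{X}$ is irreducible of dimension $c_1(X)d$ if and only if $d\geq d(X)$.
\end{theo}

For arbitrary $X$, a class $\beta$ is given by its degrees $d_i$ on the Schubert divisors.

\begin{theo}\label{general}
Let $X$ be any rational homogeneous space. If $d_i>\dim X$ for all $i$, then $\Mor{\beta}{X}$ is irreducible of dimension $c_1(\beta)$.
\end{theo}

We number the nodes of Dynkin diagrams as in \cite{Bou}. The symbols $\G$, $\G_Q$ and $\G_\omega$ stand for ordinary, orthogonal and symplectic Grassmann varieties, and $\Q_m$ for the quadric of dimension $m$. The quadrics $\Q_3$ and $\Q_4$ appear as $\G_\omega(2,4)$ and $\G(2,4)$.

\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cccc}
\hline
\text{Variety}&\text{Range}&\text{Index}&d(X)\\ \hline
\p^n&n\geq1&n+1&2\\
\G(k,n)&2\le k\le n-2&n&n\\
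\Q_m&m\geq5&m&3\\
\G_Q(n,2n)&n\geq4&2n-2&n-1\\
\G_\omega(n,2n)&n\geq2&n+1&2n-1\\
\G_Q(k,2n+1)&2\le k\le n-1&2n-k&1+\max\big(2n-1,\lfloor\frac{n(n+1)}{2(n-k)}\rfloor\big)\\
\G_\omega(k,2n)&2\le k\le n-1&2n-k+1&1+\max\big(2n-1,\lfloor\frac{n(n+1)}{2(n-k+1)}\rfloor\big)\\
\G_Q(k,2n)&2\le k\le n-2&2n-k-1&1+\max\big(2n-2,\lfloor\frac{n(n-1)}{2(n-k-1)}\rfloor\big)\\ \hline
\multicolumn{4}{c}{\text{Table 1. Classical types.}}
\end{array}
\]
\[
\begin{array}{llcccccccc}
\hline
&&P_1&P_2&P_3&P_4&P_5&P_6&P_7&P_8\\ \hline
E_6&\dim,\ \text{index}&16,12&21,11&25,9&29,7&25,9&16,12\\
&d(X)&4&6&17&22&17&4\\ \hline
E_7&\dim,\ \text{index}&33,17&42,14&47,11&53,8&50,10&42,13&27,18\\
&d(X)&6&10&34&43&28&28&5\\ \hline
E_8&\dim,\ \text{index}&78,23&92,17&98,13&106,9&104,11&97,14&83,19&57,29\\
&d(X)&10&20&79&93&58&58&58&6\\ \hline
F_4&\dim,\ \text{index}&15,8&20,5&20,7&15,11\\
&d(X)&6&16&16&4\\ \hline
G_2&\dim,\ \text{index}&5,5&5,3\\
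&d(X)&3&6\\ \hline
\multicolumn{10}{c}{\text{Table 2. Exceptional types.}}
\end{array}
\]

\begin{rema}
(i) For $E_7/P_7$, $E_6/P_2$, $E_7/P_1$, $E_8/P_8$ and $F_4/P_1$, the bounds of \cite{PP} are $8,9,11,15$ and $8$. The optimal ones are $5,6,6,6$ and $6$. Three bounds of \cite{PP} have to be raised by one: those for $\Q_4$, $\G_Q(2,7)$ and $E_6/P_1$. For example, plane cubics give a family of dimension $38>36$ in $\Mor{3}{E_6/P_1}$. These comparisons refer to the arXiv version.

(ii) The inequality in Theorem \ref{general} cannot be weakened to $d_i\geq\dim X$, as $G_2/P_2$ shows. Moreover $d(X)/\dim X$ tends to $1$ for $X=\G_Q(n-2,2n)$. We do not determine the exact set of good classes in higher Picard number.
\end{rema}

\begin{rema}
The case of $\G(k,n)$ is due to A.~Brugui\`eres \cite{Bru}. Quadrics were treated by E.~Ballico \cite{Bal} and in \cite{PP}, where the bounds for $\G_Q(n,2n)$ and for $\G_Q(2,m)$, $m\geq8$, also appear. In any genus, irreducibility for sufficiently positive classes is known by work of G.~Harder \cite{Ha} and Y.~Holla \cite{Ho}; see also \cite{PR,CCH}. These general results do not locate the threshold.
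\end{rema}

As in \cite{Ha}, we count points over finite fields, which amounts to evaluating an Eisenstein series at the trivial bundle. On an elliptic curve the unipotent bundles are parametrised by the nilpotent cone, so that Springer theory applies (compare \cite{BN}). It splits the count into one term for each character of the Weyl group. We bound each term by a degenerate Whittaker coefficient. The computation of these coefficients is a geometric form of a known reduction formula \cite{FGKP}, and their relation with nilpotent orbits follows ideas of \cite{Ka,Lu92,GS}.

Section \ref{red} contains the count and the proof of Theorem \ref{general}. Section \ref{tools} collects some facts on coroots and on characters of Weyl groups. We prove that the bounds of Theorem \ref{main} are sufficient in Section \ref{irr} and necessary in Section \ref{small}.

\section{Reduction of the theorem}\label{red}

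\subsection{A counting formula}

Take $G$ adjoint and fix $T\subset B\subset P$. Let $U$ be the unipotent radical of $B$, let $N=\dim U$, and let $\fn_P$ be the nilradical of the Lie algebra of $P$. We work with the system $R$ of \emph{coroots}, with simple coroots $a_j$ and height $|\g|$. The subsystem of $P$ is $R_P$, and $w_P$ is the longest element of its Weyl group. Put $R_X=R^+\setminus R_P$. The coefficients of $\g\in R_X$ at the nodes outside $P$ define a curve class $[\g]$, and
\begin{equation}\label{c1}
c_1([\g])=|\g|+|w_P\g|.
\end{equation}

Let $W^P$ be the set of $v$ in the Weyl group $W$ with $vR_P^+\subset R^+$. For $v\in W^P$ put
\[
\Inv(v)=\{\g\in R_X: v\g<0\},\qquad D(v)=\{j: v^{-1}a_j<0\}.
\]
Let $J\subset D(v)$. Call $\g\in R_X$ \emph{free} if $v\g>0$, and \emph{tied} if $v\g\in R_J$. The \emph{cost} of $\g$ is $|\g|-1$ if it is free and $|\g|$ if it is tied. Let $\kappa_J(\beta)$ be the least total cost of an expression $\beta=\sum[\g_r]$ by free and tied coroots, over all $v$ with $J\subset D(v)$. It is $+\infty$ if there is no such expression.

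Let $\e$ and $\e_J$ be the sign characters of $W$ and $W_J$. For an irreducible character $\chi$ of $W$, write $\chi\supset\e_J$ if $\e_J$ occurs in its restriction. This depends only on the conjugacy class of $J$. Let $F_\chi(q)=\sum_n[H^{2n}(G/B):\chi]\,q^n$ be the fake degree, and let $h(\chi)$ be its degree in $q$. Let $\OO_\chi$ be the nilpotent orbit attached to $\chi\otimes\e$ by the Springer correspondence, normalised so that $\OO_1=\{0\}$. Let $\OO_J$ be the orbit of a regular nilpotent element of the Levi subalgebra of type $J$, and put $h_J=\frac12\dim\OO_J$. We shall see in \S\ref{springer} that
\begin{equation}\label{basic}
h(\chi)\le\tfrac12\dim\OO_\chi,\qquad\text{and}\qquad \OO_\chi=\OO_J\ \Longrightarrow\ \chi\supset\e_J .
\end{equation}
Call $\chi$ \emph{relevant} if $\chi\neq1$ and $\OO_\chi\subset G\fn_P$. In that case $h(\chi)\le\dim X$.

In a family, the dimension and the number of geometric components of the fibres are constructible functions. After spreading out, we may therefore prove irreducibility over a finite field of large characteristic, with $G$ split. We let $q$ run over the cardinalities of its finite extensions. The symbols $O$ and $o$ refer to $q\to\infty$ with $\beta$ fixed. Let $\zeta(t)$ be the zeta function of $C$ over $\mathbb F_q$, and set
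\[
E_{v,J}(z)=\prod_{\g\text{ free}}\zeta\big(q^{-|\g|}z^{[\g]}\big)\prod_{\g\text{ free or tied}}\zeta\big(q^{-|\g|-1}z^{[\g]}\big)^{-1}.
\]
The coefficient of $t^n$ in $\zeta(t)^{\pm1}$ is $O(q^n)$, and $\zeta(t/q)$ tends coefficientwise to $(1-t)^{-1}$.

\begin{prop}\label{count}
There are numbers $m_\chi$, depending on $q$, with the following properties.

{\rm(i)} $\#\Mor{\beta}{X}(\mathbb F_q)=q^{c_1(\beta)}\sum_\chi m_\chi F_\chi(q)$.

{\rm(ii)} $m_\chi=0$ unless $\chi$ is trivial or relevant.

{\rm(iii)} If $\chi\supset\e_J$, then $m_\chi=O(q^{-\kappa_J(\beta)})$.

{\rm(iv)} If all components of $J$ have type $A$, then $\sum_\chi[\chi:\e_J]\,m_\chi$ is the coefficient of $z^\beta$ in $\sum_{D(v)\supset J}E_{v,J}$.
\end{prop}

We first draw the consequences. Call $\chi$ \emph{negligible} if $m_\chi=o(q^{-h(\chi)})$.

\begin{coro}\label{crit}
If all $d_i$ are positive and every relevant character is negligible, then $\Mor{\beta}{X}$ is irreducible of dimension $c_1(\beta)$.
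\end{coro}

\begin{proof}
The series $E_{v,\emptyset}$ tends to the product of the $(1-z_i)^{-1}$ over the free simple coroots $a_i$. All the simple coroots in $R_X$ are free only for $v=1$. By (iv), $\sum m_\chi\dim\chi$ tends to $1$, hence so does $m_1$. By (i), the number of points is $q^{c_1(\beta)}(1+o(1))$. Since every component has dimension at least $c_1(\beta)$, the Lang--Weil estimates give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
A relevant $\chi$ contains some $\e_{\{j\}}$. If $j\in D(v)$, then $v\neq1$, so some simple coroot $a_i\in R_X$ is not free. Every free or tied coroot then costs at least its coefficient on $a_i$. Thus $\kappa_{\{j\}}(\beta)\geq\min_i d_i>\dim X\geq h(\chi)$.
\end{proof}

\subsection{Springer sheaves}\label{springer}

We use $\ell$-adic sheaves, write $\langle n\rangle=[2n](n)$, and denote by $\cL(\xi)$ the pull-back of a fixed Artin--Schreier sheaf by a function $\xi$. Let $\cN$ be the nilpotent cone and let $\mathcal B_e$ be the Springer fibre of $e\in\cN$. The direct image of the constant sheaf under the Springer resolution is $\bigoplus\chi\otimes S_\chi$. We use the following standard facts; see \cite[Chapter 8]{Ac}, \cite{Bry,Lu84,RR} for the first three and \cite{Lu04} for the last.

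\begin{enumerate}
\item[(S1)] The $S_\chi[2N]$ are distinct simple perverse sheaves. The stalk of $S_\chi$ at $e$ is $\Hom_W(\chi,H^*(\mathcal B_e))$. The support of $S_{\chi\otimes\e}$ is $\overline{\OO}_\chi$, and $S_\e\langle N\rangle$ is the skyscraper sheaf at $0$.
\item[(S2)] For a Levi subgroup $L$, let $\Res_L$ be integration with compact supports along the nilradical, of dimension $u$, of a corresponding parabolic subalgebra. It is exact on equivariant perverse sheaves, and $\Res_LS_\chi\langle u\rangle=S_{\chi|W_L}$. Every equivariant complex on $\cN$ is canonically a sum $\cK'\oplus\cK''$, where the perverse cohomology sheaves of $\cK'$ are sums of $S_\chi[2N]$, while $\Res_T\cK''$ and the stalk $\cK''_0$ vanish.
\item[(S3)] Up to a common shift, the Fourier transform of $S_\chi$ is a geometrically self-dual perverse sheaf on $\fg$, equivariant under $G\times\G_m$, whose restriction to $\cN$ is $S_{\chi\otimes\e}[\dim\fg]$.
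\item[(S4)] If $e$ lies in the Lie algebra of $L$, then $H^*(\mathcal B_e)\simeq\mathrm{Ind}_{W_L}^WH^*(\mathcal B^L_e)$ as ungraded $W$-modules.
\end{enumerate}

By Poincar\'e duality, $h(\chi)=N-b$, where $2b$ is the lowest degree of $(S_{\chi\otimes\e})_0$. By (S1), $2b\geq2N-\dim\OO_\chi$. By (S4), $\chi\supset\e_J$ if and only if $S_{\chi\otimes\e}$ has a nonzero stalk on $\OO_J$. This proves \eqref{basic}.

For $x\in\cN$, choose a Jacobson--Morozov grading with $x\in\fg_{-2}$, and let $\xi_x$ be the Killing product with $x$. Let $\xi_J$ be the sum of the coordinates of $\mathfrak u=\mathrm{Lie}\,U$ on the simple root spaces indexed by $J$. Put
\[
\Psi_x(\cK)=R\Gamma_c(\fg_{\geq2},\cK\otimes\cL(\xi_x)),\qquad
\Phi_J(\cK)=R\Gamma_c(\mathfrak u,\cK\otimes\cL(\xi_J))\langle N\rangle .
\]

\begin{lemm}\label{functors}
{\rm(i)} $\Psi_x(S_\chi)=0$ if $x\notin\overline{\OO}_\chi$. If $x\in\OO_\chi$, it is nonzero and concentrated in one degree, which depends only on $x$.

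{\rm(ii)} $\Phi_J(S_\chi)=\Hom_{W_J}(\e_J,\chi)$, in degree $0$. If all components of $J$ have type $A$, then $\Phi_J(\cK'')=0$.
\end{lemm}

\begin{proof}
(i) Up to shift, $\Psi_x$ is the compactly supported cohomology of the Fourier transform on $x+\fg_{\geq-1}$. This affine space is transversal to the orbits, and a one-parameter subgroup of $G\times\G_m$ contracts it to $x$. By (S3) and duality, $\Psi_x(S_\chi)$ is thus dual to $(S_{\chi\otimes\e})_x$, up to a shift independent of $\chi$.

(ii) Let $L$ have type $J$. The functor $\Phi_J\langle-N\rangle$ is $\Res_L$ followed by $\Psi_x$, for $x$ regular nilpotent in $\mathrm{Lie}\,L$. By (i), only the sign character of $W_J$ survives, and (S1), (S2) give the formula. The centre of $L$ is connected. So, in type $A$, all simple equivariant perverse sheaves on its nilpotent cone are Springer sheaves, and $\Res_T\cK''=0$ forces $\Res_L\cK''=0$.
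\end{proof}

\subsection{Sections of unipotent bundles}

Fix a nonzero regular differential $\theta$ on $C$. It identifies $H^1(C,\cO_C)$ with the ground field. For $y\in\cN$, let $E_y$ be the $G$-bundle induced from the $\G_a$-torsor of class $1$ by $t\mapsto\exp(ty)$. Let $\cH$ be the variety of pairs $(y,\sigma)$, where $\sigma$ is a section of $E_y/P$ of class $\beta$. Let $\cF$ be the direct image with compact supports of the constant sheaf under $\cH\to\cN$. It is equivariant, and $\cF_0=R\Gamma_c(\Mor{\beta}{X})$.

Let $(\fv,\xi)$ be either $(\fg_{\geq2},\xi_x)$, or $(\mathfrak u,\xi_J)$ graded by height. View $\xi$ also as a character of $V=\exp\fv$. The map $y\mapsto E_y$ identifies $[\fv/V]$ with the stack of $V$-bundles on $C$. For $V=\G_a$ this says that $h^0(\cO_C)=h^1(\cO_C)=1$. The general case follows by induction along a central series.

Here is a second presentation of this stack. Let $K$ be the function field of $C$, with completions $K_x\supset\cO_x$. Choose a point $o$, a uniformiser $t$ at $o$ and an integer $m\geq1$. Put
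\[
\Gamma=\exp\Big(\bigoplus_rt^{-mr}\fv_r[[t]]\Big),\qquad \Lambda=\Gamma\cap V(C\setminus o).
\]
As $H^1(\cO_C(mr\cdot o))=0$, the same induction shows that the stack is $[\Lambda\backslash\Gamma/V(\cO_o)]$, and that $\dim\Lambda=\dim\Gamma/V(\cO_o)$.

Let $Z\subset X$ be locally closed and $V$-stable. Let $\cH(Z)$ be the set of $(y,\sigma)$ with $y\in\fv$ and with $\sigma$ generically in $Z$. Let $\widetilde\cH(Z)$ be the variety of pairs $(g,f)\in\Gamma/V(\cO_o)\times Z(K)$ such that the section equal to $f$ away from $o$, and to $g^{-1}f$ near $o$, has class $\beta$. The quotient stacks of these varieties by $V$ and $\Lambda$ agree. Hence
\begin{equation}\label{two}
R\Gamma_c\big(\cH(Z),\cL(\xi(y))\big)\langle\dim V\rangle\simeq
R\Gamma_c\big(\widetilde\cH(Z),\cL(\res_o\xi(g)\theta)\big)\langle\dim\Lambda\rangle .
\end{equation}

\begin{lemm}\label{vanish}
If $\xi$ is nonzero on the stabiliser in $\fv$ of every point of $Z$, then \eqref{two} vanishes.
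\end{lemm}

\begin{proof}
The infinitesimal stabiliser of a section $\sigma$ is a subsheaf of the adjoint bundle with fibre $\fv$, and $\xi$ maps it to $\cO_C$ with finite cokernel. The length of this cokernel is bounded on $\cH(Z)$. Take $m$ larger than this bound. For each $(g,f)$, the group $\Gamma$ then contains a subgroup $\G_a$ which fixes $f$ and on which $\res_o\xi(\cdot)\theta$ is the identity.

Stratify $\widetilde\cH(Z)$ by the class of $f:C\to X$. On each stratum, $(g,f)\mapsto f$ is a morphism. The above $\G_a$ acts on the fibre over $f$. This makes the fibre a product with an affine line, whose coordinate is our function. The cohomology of each fibre therefore vanishes.
\end{proof}

Now take $(\fv,\xi)=(\mathfrak u,\xi_J)$ and $Z=UwP/P$ with $w\in W^P$. Lemma \ref{vanish} applies unless $J\subset D(w)$. In that case write $w=w_Jw'$, where $w_J$ is longest in $W_J$, and put $v=w_0w'w_P$ and $J^*=-w_0J$. The map $w\mapsto v$ is a bijection onto the set of $v\in W^P$ with $J^*\subset D(v)$. The element $w_P$ sends $\Inv(w')$ onto the free coroots of $(v,J^*)$, and $\Inv(w)\setminus\Inv(w')$ onto the tied ones.

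\begin{lemm}\label{cell}
In this situation, the Frobenius eigenvalues on \eqref{two} have absolute value at most $q^{c_1(\beta)-\kappa_{J^*}(\beta)}$. The trace of Frobenius is $q^{c_1(\beta)}$ times the coefficient of $z^\beta$ in $E_{v,J^*}$.
\end{lemm}

\begin{proof}
Write $U=U^wU_w$ with $T$-stable factors, where $U_w$ fixes $wP$ and $U^w$ acts simply transitively on $Z$. The character $\xi$ is trivial on $U_w$.

\emph{Local factors.} For $u\in U^w(K_x)$, let $\nu(u)=\sum\nu_ja_j$, where $\nu_j$ is the order of the pole of $uw$ applied to the highest weight vector of the $j$-th fundamental representation. It vanishes exactly on $U^w(\cO_x)$. Let $Z^\nu\subset U^w(\cO_x)\backslash U^w(K_x)$ be the variety defined by $\nu(u)=\nu$, and let $\varphi=-\res_x\xi(u)\theta$. Let $\tau_\nu$ be the trace of Frobenius on $R\Gamma_c(Z^\nu,\cL(\varphi))$. The Gindikin--Karpelevich formula for $w'$, followed by the Casselman--Shalika formula for the Levi subgroup of type $J$ (see \cite{Cas,CS}), reads
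\begin{equation}\label{local}
\sum_\nu\tau_\nu z^\nu=\prod_{\g\in\Inv(w)}\big(1-q^{|\g|-1}z^\g\big)\prod_{\g\in\Inv(w')}\big(1-q^{|\g|}z^\g\big)^{-1}.
\end{equation}
The case $J=\emptyset$ counts the points of $Z^\nu$. It shows that $\dim Z^\nu\le|\nu|$, and that $Z^\nu$ is empty unless $\nu\in\mathbb N\Inv(w)$.

Put $e(\nu)=|\nu|$ if $\nu\in\mathbb N\Inv(w')$, and $e(\nu)=|\nu|-1$ otherwise. We claim that $R\Gamma_c(Z^\nu,\cL(\varphi))$ has weights at most $2e(\nu)$. Only the second case needs a proof. The height grading gives an action of $\G_m$ on $Z^\nu$ for which $\varphi$ has weight one. So $Z^\nu=\varphi^{-1}(0)\sqcup(\G_m\times\varphi^{-1}(1))$, and $\tau_\nu=\#\varphi^{-1}(0)-\#\varphi^{-1}(1)$. Now $\dim\varphi^{-1}(1)\le|\nu|-1$, and $\tau_\nu=O(q^{|\nu|-1})$ by \eqref{local}. Hence $\dim\varphi^{-1}(0)\le|\nu|-1$. The compactly supported cohomology of the Artin--Schreier sheaf on $\G_m$ has weight $0$, and the claim follows.

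\emph{Factorisation.} The invariant $\nu$ of a point of $Z(K_x)$ is preserved by $U(\cO_x)$. A point of $\cH(Z)$ thus has a polar divisor $\sum\nu_x\cdot x$, with $\sum[\nu_x]=\beta$. On the locally closed set where $\sum\nu_x$ is fixed, this divisor defines a morphism to a product of symmetric powers of $C$.

We compute the fibre over $\nu_1x_1+\dots+\nu_sx_s$ by the second presentation, with $m=1$ and $o$ distinct from the $x_r$. Write $f=uwP$ with $u\in U^w(K)$, and decompose $\Gamma=\Gamma^w\Gamma_w$. The absence of a pole at $o$ means that $u\in\Gamma^w$ and $g\in u\Gamma_wU(\cO_o)$. The elements $u$ with prescribed image in $\prod Z^{\nu_r}$ form a torsor under $\Lambda\cap\Gamma^w$, by the vanishing of $H^1$ used above. So $(g,f)\mapsto(u)_{x_r}$ is a tower of affine space bundles over $\prod Z^{\nu_r}$, of relative dimension
\[
\dim(\Lambda\cap\Gamma^w)+\dim\Gamma_w/U_w(\cO_o)=\dim\Lambda .
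\]
By the residue theorem, $\res_o\xi(g)\theta$ is the sum of the local functions $\varphi$. The contribution of the fibre to \eqref{two} is therefore $\bigotimes_rR\Gamma_c(Z^{\nu_r},\cL(\varphi))$.

Divisors of a given type form a family of dimension $s$. By Deligne's theorem, the weights in \eqref{two} are bounded by the maximum of $2\sum(e(\nu_r)+1)$. By \eqref{c1}, $c_1([\nu])-e(\nu)-1$ equals $|w_P\nu|-1$ if $w_P\nu$ is a nonzero sum of free coroots, and $|w_P\nu|$ otherwise. In both cases it is at least the cost of an expression of $w_P\nu$ by free and tied coroots. This proves the bound. The trace is given by the Euler product of the series \eqref{local}, which becomes $E_{v,J^*}$ after division of $z^{[\g]}$ by $q^{c_1([\g])}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Write the perverse cohomology of $\cF'$ in degree $n+2N$ as $\bigoplus M^n_\chi\otimes S_\chi[2N]$. Define $m_\chi$ as $q^{-c_1(\beta)}$ times the alternating trace of Frobenius on the $M_\chi^n$. Taking the stalk at $0$ gives (i).

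Let $x\notin G\fn_P$. If $\xi_x$ vanished on $\fg_{\geq2}\cap\mathrm{Lie}\,P'$ for a conjugate $P'$ of $P$, then $x+\fg_{\geq-1}$ would meet $\fn_{P'}$. By contraction, $x$ would lie in the closed cone $G\fn_P$. So Lemma \ref{vanish} applies to $Z=X$, and $\Psi_x(\cF)=0$. On the other hand, Lemma \ref{functors}(i) shows that $\Psi_x(\cF')\neq0$ if the orbit of $x$ is maximal among the $\OO_\chi$ with $M_\chi^*\neq0$. This proves (ii).

By Lemma \ref{functors}(ii), the space $\bigoplus_\chi M^n_\chi\otimes\Hom(\e_J,\chi)$ is a direct summand of $H^n\Phi_J(\cF)$, with equality when $J$ has type $A$. The complex $\Phi_J(\cF)$ is filtered by the complexes \eqref{two} of the Bruhat cells. Since $J$ and $J^*$ are conjugate, Lemmas \ref{vanish} and \ref{cell} give (iii) and (iv).
\end{proof}

\section{Slopes and restriction of characters}\label{tools}

From now on, $G$ is simple and $P=P_i$ is maximal. We put $\delta_j=\dim G/P_j$. Dimensions and closures of nilpotent orbits, and the Springer correspondence, are taken from \cite[Chapter 13]{Car}.

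\subsection{Slopes}

The \emph{level} $l(\g)$ of $\g\in R_X$ is its coefficient on $a_i$, and its \emph{slope} is $(|\g|-1)/l(\g)$. Let $s(v)$ be the least slope of a free coroot, and let $s_J$ be the minimum of $s(v)$ over the $v$ with $J\subset D(v)$. We have $s(v)\geq1$ for $v\neq1$.

For $J\subset D(v)$, the tied coroots form a positive system of type $J$, with base $\Theta=\{-v^{-1}a_j:j\in J\}$. If $\g\in\Theta$, if $a\in R_P$ is simple and if $\g+a$ is a coroot, then $\g+a$ is free, because $v(\g+a)=va-a_j$ with $va>0$. So each element of $\Theta$ is maximal among the inversions of its level.

\begin{lemm}\label{slope}
The coefficient of $z^d$ in $E_{v,J}$ is $O(q^{-d\min(s(v),\,c_1(X)/2)})$, and $\kappa_J(d)\geq d\min(s_J,c_1(X)/2)$. In particular, for $d\geq d(X)$, a relevant $\chi\supset\e_J$ is negligible if $h(\chi)<s_Jd$.
\end{lemm}

\begin{proof}
It suffices to bound the ratio of cost to level for $\g\in\Theta$. If some $\g+a$ as above is a coroot, it is free with the same cost and level as $\g$. Otherwise $\g$ is dominant for $R_P$, so $2|\g|\geq c_1(X)l(\g)$ by \eqref{c1}. For the last assertion, note that $c_1(X)d(X)>2\dim X$ for every entry of the tables.
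\end{proof}

We have three ways to bound $h_J$. First, $h_{J\sqcup J'}\le h_J+h_{J'}$, since $2h_J$ is the rank of $\mathrm{ad}$ of a sum of root vectors.

Second, let $\g$ have level one, and let $I_\g$ be the set of $\g'\in R_X$ such that $\g'\geq l(\g')\g$ fails coefficientwise. If $\g$ is free, then $\Inv(v)\subset I_\g$. If moreover $I_\g$ is a union of $c$ chains of coroots of level one, then $J$ has type $aA_1$ with $a\le c$.

The third way is the following lemma.

\begin{lemm}\label{levi}
Let $R'$ be conjugate to $R_J$, let $\eta$ be a linear form, and let $M=R\cap\ker\eta$. If $R'\cap M$ is empty, then $h_J\le N-|M^+|$. If $R'\cap M$ has type $A_1$ and $M$ has type $E_6$ or $E_7$, this bound increases by at most $11$ or $17$ respectively.
\end{lemm}

\begin{proof}
Choose a base of $R'$ on which $\eta\geq0$. The sum of the corresponding root vectors lies in $\OO_J$. It also lies in $\OO'+\fn$, where $\fn$ is the nilradical defined by $\eta$, and $\OO'$ is the zero or the minimal orbit of the Levi subalgebra. Finally $\dim G(\OO'+\fn)\le\dim\OO'+2\dim\fn$.
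\end{proof}

We shall mostly take $R'=v^{-1}R_J$. In type $E$, for $\g$ of level one, let $M(\g)$ be the subsystem whose base consists of $\g$ and of the $a_j$, $j\neq i$, with $(\g,a_j)\le0$. It will be parabolic of corank one whenever we use it. If $\g$ is free, then $M(\g)$ contains no tied coroot.

\subsection{Orbits which are not regular in a Levi subalgebra}

Call a relevant $\chi$ \emph{exceptional} if $\OO_\chi$ is not of the form $\OO_J$. By \eqref{basic} and Lemma \ref{slope}, the other relevant characters are negligible provided that
\begin{equation}\label{star}
\text{every nonempty $J$ has a conjugate $J'$ with }\min(h_J,\dim X)<s_{J'}d.\tag{$*$}
\end{equation}

In classical types, the elements of $\fn_P$ have Jordan blocks of size at most $3$ in the standard representation. Such elements are regular in a Levi subalgebra, so there is no exceptional character. In types $E_6,E_7,E_8,F_4$, the smallest orbit not of the form $\OO_J$ has dimension $58,94,166,38$ respectively. Exceptional characters therefore occur only for $E_8/P_2$ and for nodes $i$ which are not ends of the diagram.

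\begin{lemm}\label{exc}
Let $\chi$ be exceptional.

{\rm(i)} In type $E$ we have $\chi\supset\e_{A_3}$. We have $\chi\supset\e_{A_4}$ unless the Bala--Carter label of $\OO_\chi$ involves $D_4(a_1)$.

{\rm(ii)} In type $E_8$, if the label involves $D_4(a_1)$, then $h(\chi)\le92$, and either $\chi\supset\e_{A_3+A_1}$ or $h(\chi)=71$.

{\rm(iii)} In type $F_4$, either $h(\chi)=12$, or $\chi\supset\e_J$ with $h_J\geq17$.
\end{lemm}

\begin{proof}
Put $\psi=\chi\otimes\e$, and let $\mathfrak t$ be the reflection representation. We look for $W_J$-fixed vectors in $\psi$. They exist if $\psi$ corresponds to a trivial local system and $\OO_J$ lies in its support.

Suppose that $e$ is distinguished in a Levi subalgebra $\mathfrak l$, that $(S_\psi)_e\neq0$, and that $Ge$ is maximal among the orbits of the support which meet $\mathfrak l$. By (S4), the restriction of $\psi$ to $W_L$ has a constituent whose support contains $e$. By (S2), this support lies in that of $S_\psi$. As $Le$ is open in $Ge\cap\mathfrak l$, the support is $\overline{Le}$.

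(i) This observation reduces us to distinguished orbits. Since $\dim\OO_\chi\le2\dim X$, with equality only for the Richardson orbit, the ones to consider are
\[
D_4(a_1),\quad D_5(a_1),\quad D_6(a_1),\quad D_6(a_2),\quad E_6(a_3),\quad E_7(a_5),\quad E_8(a_7).
\]
The first has $A_3$ in its closure and the others have $A_4$. Nontrivial local systems occur only on the last three. Three of them correspond to $\Lambda^{n-4}\mathfrak t$ in type $E_n$, which has a vector fixed by $W(A_4)$.

The remaining local systems come from faithful irreducible representations of $\mathfrak S_3$ or $\mathfrak S_5$, in which every involution fixes a nonzero vector. Now $E_8(a_7)$ has a singularity of type $A_1$ along $E_7(a_5)$, and in type $E_7$ the orbit $E_7(a_5)$ has one along $D_6(a_2)$ \cite{FJLS}. The stalk of $S_\psi$ on the smaller orbit is thus nonzero, and the observation reduces us to that orbit.

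(ii) The orbits are $D_4(a_1)$, $D_4(a_1)+A_1$ and $D_4(a_1)+A_2$, of dimension at most $184$. For the last two, the observation gives a vector fixed by $W(A_3+A_1)$. The first has a singularity of type $A_1$ along $A_3+A_1$ \cite{FJLS}. This gives the same conclusion for the trivial local system and for the one of rank two. There remains $\psi=\Lambda^5\mathfrak t=\phi_{56,49}$, for which $h(\chi)=120-49$.

(iii) The orbits are $C_3(a_1)$ and $F_4(a_3)$. Their closures contain $B_2$, and $h_{B_2}=18$. The nontrivial local systems correspond to $\Lambda^2\mathfrak t$, which has a vector fixed by $W(B_2)$, and to twists of $1$, $\mathfrak t$ and $S^2\mathfrak t/1$ by a linear character $\phi_{1,12}$. The first twist has $h(\chi)=12$. The other two have a vector fixed by a parabolic subgroup of type $A_2\times A_1$, for which $h_J$ is $17$ or $18$.
\end{proof}

\section{Irreducibility}\label{irr}

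Let $d\geq d(X)$. We check the hypothesis of Corollary \ref{crit} type by type. Throughout, $\emptyset\neq J\subset D(v)$. Theorem \ref{general} already covers $G_2/P_2$.

\subsection{Projective spaces and Grassmann varieties}

For $X=\p^n$, the scheme is open in a projective bundle over $\mathrm{Pic}^d(C)$, of dimension $(n+1)d$. For $X=\G(k,n)$, the set $\Inv(v)$ is a Young diagram with at least $|J|$ corners. It contains all the boxes of height at most $|J|$, so $s(v)\geq|J|$. As $h_J\le|J|(n-1)$, condition \eqref{star} holds for $d\geq n$.

\subsection{Isotropic Grassmann varieties}

Let $X$ be one of the last three entries of Table 1. Put $\sigma=c_1(X)-n$, so that $d\geq d(X)$ means $d>\delta_1$ and $\sigma d>\delta_n$.

Set $e_{2n+1-p}=-e_p$ and $\mu=v(e_1+\dots+e_k)$. Record the numbers $\langle\mu,e_p\rangle$, $1\le p\le2n$, as an antisymmetric word in the letters $-,0,+$. Let $\rho=(\rho_1,\dots,\rho_n)$ be the half sum of the positive roots. From left to right, $v\rho$ takes the values $\rho_1,\dots,\rho_k$ on the pluses, and $\rho_{k+1},\dots,\rho_n$ on the zeros of the first half.

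If $\g$ is free, then $v\g=e_p-e_r$ with $p<r$ and a plus in position $p$, or $v\g=e_p$ with $p\le n$ in type $C$. Moreover $|\g|=\langle v\rho,v\g\rangle$. Let $A$ be the number of pluses after $p$. We obtain three cases.
\begin{enumerate}
\item[(a)] Position $r\le n$ is a zero, or $v\g=e_p$. The level is $1$ and the cost is $A+B$, where $B$ counts the zeros before $r$ (all the zeros of the first half if $v\g=e_p$).
\item[(b)] Position $r>n$ is a zero. The level is $1$ and the cost is $\sigma+A+B$, where $B$ counts the zeros of the second half before $r$.
\item[(c)] Position $r$ is a minus. The level is $2$ and the cost is $n-k+\sigma+A+B$, where $B$ counts the minuses before $r$. By symmetry we may take $p\le n$.
\end{enumerate}

A node $j\in J$ is an ascent of the word in positions $j,j+1$. In type $D$ we first apply the diagram automorphism if $J$ contains $n$ but not $n-1$, and we count $\{n-1,n\}\subset J$ as a single ascent $(-,0)$. Let $x_1,x_2,x_3$ be the numbers of ascents $(-,0)$, $(0,+)$, $(-,+)$ in $J$. Each of them contributes at most $\delta_1$ to $h_J$. The ascents ending with a plus are pairwise non-adjacent nodes. They lie outside the kernel of the form $\eta$ which, on the first half, is $\frac12$ on the pluses and $-\frac12$ elsewhere. By Lemma \ref{levi} they contribute at most $\delta_n$ together. Hence
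\[
h_J\le x_1\delta_1+\min\big((x_2+x_3)\delta_1,\ \delta_n\big).
\]
For \eqref{star} it now suffices to prove that $s(v)\geq x_1+\min(x_2+x_3,\sigma)$.

We use two remarks. A subword ending with a plus has either this plus after $p$, or all its other letters before $r$. And if $p\le n$, each minus in the first half has a mirror plus after $p$.

In case (a) these remarks give $A+B\geq x_1+x_2+x_3$. In case (b) the mirrors of the ascents $(-,0)$ give $A+B\geq x_1$. In case (c), let $y$ be the number of subwords $(-,0,+)$ formed by two ascents of $J$. Then $A+B\geq x_1+x_3+y$ and $n-k\geq x_1+x_2-y$. The cost is at least $2x_1+\sigma+x_2+x_3$, which is enough.

\subsection{Quadrics and maximal isotropic Grassmann varieties}

The same formulas for the cost apply.

Let $X=\Q_m$, so that $k=1$. A relevant $\chi$ contains $\e_{\{n-1\}}$ or, in type $B$, $\e_{\{n\}}$. For these $J$ the plus is in a position $p\geq n$, so case (a) does not occur and $s(v)\geq\sigma$. We have $3\sigma>m$ for $m=5$ and $m\geq7$. The quadric $\Q_6$ is $\G_Q(4,8)$.

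Let $X=\G_Q(n,2n)$. Only case (c) occurs, now with level $1$, height $A+B$ and $r\neq2n+1-p$. Up to the diagram automorphism, a relevant orbit is $\OO_J$ with $J=\{1,3,\dots,2a-1\}$, and $h_J=a(2n-2a-1)$. These ascents and their mirrors give $A+B\geq2a$. If $2a<n$, the two middle letters give one more, since $(p,r)\neq(n,n+1)$. So $s_J\geq2a$ if $2a<n$, and $s_J\geq n-1$ if $2a=n$. In both cases $h_J<(n-1)s_J$.

Let $X=\G_\omega(n,2n)$. Here $|J|=x_3$ and case (b) does not occur. In case (c), the ascents and their mirrors give $A+B\geq2x_3-1$, and $\sigma=1$. Hence $s(v)\geq|J|$. As $h_J\le(2n-1)|J|$, condition \eqref{star} holds for $d\geq2n$.

For $d=2n-1$, let $S$ be the pull-back to $C$ of the tautological bundle. The sequence $0\to S\to\cO_C^{2n}\to S^\vee\to0$ gives $2n\le h^0(S)+h^0(S^\vee)=2h^0(S)+d$. So $h^0(S)>0$, and the curve lies in a translate of $Y=\G_\omega(n-1,2n-2)$. We know that $\Mor{d}{Y}$ is irreducible of dimension $nd$. Therefore $\Mor{d}{X}$ is irreducible of dimension at most $2n-1+nd=(n+1)d$.

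\subsection{Interior nodes in types $E$ and $F$}

Suppose that $i$ is not an end of the diagram. We have $2d>\dim X$ in type $E$, and $\frac32d>\dim X$ in type $F_4$. Apart from $a_i$, the coroots of slope less than $2$, respectively $\frac32$, are the $a_i+a_j$, together with $2a_2+a_3$ for $F_4/P_2$. If the latter is free, so is $a_2+a_3$. Thus $s(v)d\le\dim X$ implies that some $a_i+a_j$ is free.

Let $\eta$ be the difference of the coefficients on $a_i$ and $a_j$. The system $M=R\cap\ker\eta$ contains no tied coroot, and its diagram is obtained by contracting the edge $ij$. The number $N-|M^+|$ is $15$ in type $F_4$. In types $E_6,E_7,E_8$ it is
\[
21,42,92\ \text{ for the edge }24,\qquad 16,33,78\ \text{ for the edges }13,34,\qquad 16,27,57\ \text{ otherwise.}
\]
It is always less than $d(X)$. So Lemma \ref{levi} gives \eqref{star}, and Lemma \ref{exc}(iii) disposes of the exceptional characters of $F_4$.

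In type $E$ we have $|\eta|\le2$ on $R$, except for the edge $24$ of $E_8$, where $|\eta|\le3$. An integral form without zero on a system of type $A_r$ takes a value at least $r$. Hence $s_{A_4}d>\dim X$ always, and $s_{A_3}d>\dim X$ unless $X=E_8/P_4$. By Lemma \ref{exc}, only characters with $h(\chi)\le92$ remain, and only for $E_8/P_4$. They are negligible since $d\geq93$.

\subsection{The varieties $E_n/P_2$}

In type $E$, all subsets of type $A_1$ are conjugate, and so are all subsets of type $2A_1$. There are at least six of the former and ten of the latter. We use this to avoid small sets of elements $v$.

For $P_2$, the coroots of level one are the triples $abc$ with $1\le a<b<c\le n$, ordered componentwise, with $123=a_2$. The slope is $a+b+c-6$. A coroot of level $l\geq2$ has slope at least $5$ and dominates $l$ times the coroot $135$. Only one $v$ has $s(v)=1$, and we avoid it. In the other cases we have the following bounds.
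\[
\begin{array}{cclccc}
\hline
\text{Free coroot}&\text{Slope}&\text{Reason}&\multicolumn{3}{c}{h_J\text{ at most}}\\
&&&E_6&E_7&E_8\\ \hline
125,\ 134&2&I_\g\text{ is a chain}&11&17&29\\
135&3&I_\g=I_{125}\cup I_{134}&16&26&46\\
126,\ 234&3&M(\g)=D_5,\ E_6,\ E_7&16&27&57\\
127,\ 145&4&M(\g)=D_6,\ E_7&&33&57\\
136,\ 235&4&\text{see below}&&38&74\\ \hline
\end{array}
\]
If $136$ is free, the inversions in $M(126)$ are among $126,127,128$. If $235$ is free, the only possible inversion in $M(234)$ is $234$. In both cases $M\cap v^{-1}R_J$ has rank at most one, and Lemma \ref{levi} gives the last line.

For $d=6,10,20$ respectively, each bound is less than $d$ times the slope. Moreover $4d>\dim X$ for $E_6$, and $5d>\dim X$ for $E_7$ and $E_8$. This proves \eqref{star}. In type $E_8$ we have $h_{A_3}=74$ and $h_{A_3+A_1}=82$, so $s_{A_3}\geq4$ and $s_{A_3+A_1}\geq5$. All the exceptional characters fall under Lemma \ref{exc}(ii), and they are therefore negligible.

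\subsection{The varieties $E_n/P_1$}

The coroots of level one are the even subsets $S$ of $\{0,\dots,n-2\}$, with $\emptyset=a_1$, $01=a_1+a_3$, $02=01+a_4$, $12=02+a_2$, and so on. The slope is the sum of the elements. The order compares the largest elements, the second largest, etc. We have $(S,S')=2-\frac12|S\triangle S'|$.

In type $E_8$, the coroots of level two are $\theta_c^\pm$ for $0\le c\le6$, of slope $(22\pm c)/2\geq8$. The product $(\theta_c^+,S)$ is $1$ if $c\in S$ and $0$ otherwise, and the reverse holds for $\theta_c^-$. Only $\theta_6^-$ exists in type $E_7$, and none in type $E_6$. With $c$ a variable element, we have:
\[
\begin{array}{ll}
I_{02}=\{\emptyset,01\},&I_{05}=\{S\subset[0,4]\}\cup\{\theta_5^-,\theta_6^-\},\\
I_{04}=\{S\subset[0,3]\},&I_{15}=I_{05}\cup\{05,06\},\\
I_{13}=\{\emptyset,0c,12\},&I_{25}=I_{15}\cup\{15,16\},\\
I_{14}=\{\emptyset,0c,12,13,23,0123\},\qquad&I_{24}=\{\emptyset,0c,1c,23,0123\},\\
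I_{23}=\{\emptyset,0c,1c\}.
\end{array}
\]

Only two elements $v\neq1$ have $s(v)\le2$, each with one descent. So some $J$ of type $A_1$ has $s_J\geq3$. If $s(v)\le4$ and $v$ has more than one descent, then $\Inv(v)$ is generated by a pair $\{0c,12\}$ with $c\geq3$. There are at most four such $v$, so some $J$ of type $2A_1$ has $s_J\geq5$. For $d=4,6,10$ we have $11,17,29<3d$ and $16,26,46<5d$, as required.

If $s(v)\le5$, one of $05,14,23$ is free. The corresponding sets $I_\g$ contain no pair with negative product and no three orthogonal elements. So $s_J\geq6$ for all other types of $J$. This settles $E_6$ and $E_7$.

In type $E_8$ we have $8d>\dim X$, so the slopes $6$ and $7$ remain. Let $s(v)=6$. If $06$ or $0123$ is free, then $M(\g)$ has type $E_7$. The set $I_{24}$ is a union of three chains. The set $I_{15}$ has no four orthogonal elements. Its pairs with negative product are $\{1234,05\}$ and $\{1234,06\}$, and no element of $I_{15}$ is orthogonal to such a pair. In all cases $h_J\le57<6d$.

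Let $s(v)=7$. There is nothing to prove if $h_J\le68$. Otherwise, since levels are at most two, $J$ has a component $A_2$ and at least two more nodes. So $\Theta$ contains a pair $S,S'$ whose sum is some $\theta_c^\pm$, and two further coroots which are orthogonal to this sum and have non-positive product. This excludes the following cases.
\begin{itemize}
\item If $34$ is free, the inversions of level one are among $\emptyset,0c,1c,2c,012c$. No two have negative product.
\item If $25$ is free, then $S+S'=\theta_c^-$ with $c\in\{5,6\}$. Only $0c$ and $1c$ are orthogonal to it, and their product is $1$.
\item If $0124$ is free, then $\{S,S'\}=\{0123,\,456\setminus c\}$. The inversions orthogonal to $\theta_c^-$ are among $\theta_c^+$ and the two-element sets containing $c$. Their products are positive.
\end{itemize}
The coroot $06$ is not free either, as $h_J>57$. So $16$ is the only free coroot of slope at most $7$, and $06$ is the only inversion in $M(06)$. By Lemma \ref{levi}, $06$ is tied and $h_J\le74$. Thus $J$ has type $A_2+2A_1$, with $h_J=73$.

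We conclude by a cancellation. There is a single $\chi$ with $\OO_\chi=\OO_J$. The other relevant characters containing $\e_J$ have orbits $A_3$, $A_2+3A_1$ or $2A_2$. By what precedes, their coefficients are $O(q^{-8d})$. In $E_{v,J}$, the factor $\zeta(q^{-8}z)$ of the free coroot $16$ cancels the factor of the tied coroot $06$. There is no other tied coroot of height at most $7$, since it would be covered by a free coroot other than $16$. So the coefficient of $z^d$ in every $E_{v,J}$ is $O(q^{-8d})$. Proposition \ref{count}(iv) gives $m_\chi=O(q^{-8d})$, and $\chi$ is negligible.

\subsection{The varieties $E_7/P_7$ and $E_8/P_8$}

We write coroots by their coefficients. For $E_7/P_7$, three elements $v\neq1$ have $s(v)\le3$, each with one descent. If $s(v)\le5$, then $1011111$ or $0111111$ is free. The two sets $I_\g$ contain two incomparable pairs in all. So we can choose $J$ of type $A_1$ with $s_J\geq4$, and $J$ of type $2A_1$ with $s_J\geq6$. A relevant character has $h(\chi)\le17<4d$, or contains $\e_{2A_1}$ and has $h(\chi)\le27<6d$.

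For $E_8/P_8$, four elements $v\neq1$ have $s(v)\le4$, each with one descent. If $s(v)\le7$, then $11111111$ or $01121111$ is free. The two sets $I_\g$ contain seven incomparable pairs in all. So we can choose $J$ of type $A_1$ with $s_J\geq5$, and $J$ of type $2A_1$ with $s_J\geq8$. If $s(v)\le9$, one of $01122211$, $11122111$, $11221111$ is free. Each of the three sets $I_\g$ is a union of two chains of level one. So $s_J\geq10$ for all other types. As $29<5d$, $46<8d$ and $57<10d$, condition \eqref{star} holds.

\subsection{The varieties $F_4/P_1$ and $F_4/P_4$}

Write $r_j$ for the simple reflections. For $P_1$, an element $v$ with at least two descents has a reduced word ending with $r_4r_2r_3r_2r_1$. The inversions of this word are the five coroots of slope less than $3$. For $P_4$, the word is $r_1r_3r_2r_3r_4$, and its inversions are the five coroots of slope less than $4$. In both cases $s_Jd>15$ for $|J|\geq2$.

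The remaining relevant characters have $h(\chi)\le11$. For $P_1$ they are negligible, since $s_{\{2\}},s_{\{3\}}\geq2$ and $d\geq6$.

For $P_4$ we have $s_{\{2\}}\geq3$ and $d\geq4$. The only nontrivial character containing neither $\e_{\{2\}}$ nor $\e_{\{3,4\}}$ is the character $\chi$ of degree two which is trivial on the long reflections. All other nontrivial characters have coefficients $O(q^{-3d})$. Take $J=\{3\}$. The only $v$ with $3\in D(v)$ and $s(v)<3$ is $r_3r_4$. For this $v$, the factor $\zeta(q^{-3}z)$ of the free coroot $a_2+a_3+a_4$ cancels the factor of the tied coroot $a_3+a_4$. Proposition \ref{count}(iv) gives $m_\chi=O(q^{-3d})$. So $\chi$ is negligible as well.

\section{Small degrees}\label{small}

We return to the complex numbers and assume $2\le d<d(X)$. It suffices to find a subset of $\Mor{d}{X}$ of dimension greater than $c_1(X)d$, or a proper closed subset of dimension at least $c_1(X)d$.

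For a node $j\neq i$, let $Y_j$ be the $P_j$-orbit of the base point. It is a linear section of $X$. It is also the homogeneous space given by the component of $i$ in the diagram with $j$ removed. Put $b_j=c_1(X)-c_1(Y_j)$. Let $H_j$ be the closed set of morphisms with image in a translate of $Y_j$. If some morphism lies in exactly one translate, then $G\times^{P_j}\Mor{d}{Y_j}\to H_j$ has a finite fibre, so
\begin{equation}\label{excess}
\dim H_j\geq c_1(X)d+\delta_j-b_jd .
\end{equation}

\begin{lemm}\label{path}
Let $m$ be the distance from $i$ to $j$. Assume that the first $m$ nodes of the path form a diagram of type $A$ and that $d>m$. Then \eqref{excess} holds. If the whole path has type $A$ and $d>m+1$, then $H_j$ is a proper subset.
\end{lemm}

\begin{proof}
The $m$ nodes define a linear space $\p^m\subset Y_j$. Take a morphism whose image spans it. The translates of $Y_j$ containing this image are those containing $\p^m$, and they form a closed $T$-stable subset of $G/P_j$. Its fixed points correspond to the faces of the weight polytope which are conjugate to the face of $Y_j$ and contain the simplex of $\p^m$. The stabiliser of this simplex in $W$ permutes these faces transitively, and it lies in the Weyl group of $P_j$. So there is one fixed point, hence one translate. Under the last assumption, a curve spanning the $\p^{m+1}$ defined by the whole path lies in no translate.
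\end{proof}

We also use covers of lines. They form a family of dimension $\dim X+c_1(X)-3+2d$. For $d=2$ this is too large unless $X$ is a projective space, which settles the quadrics $\Q_m$, $m\geq5$.

\subsection{Classical types}

Let $X$ be $\G(k,n)$ or one of the last three entries of Table 1. For $d\le\delta_1$, take $j=\max(1,k+1-d)$, so that $b_j=j$. If $j>1$, then $jd=j(k+1-j)<\delta_j$. If $j=1$, then $b_jd\le\delta_j$, and the second part of Lemma \ref{path} applies in case of equality.

In the isotropic cases, for $\delta_1<d\le\delta_n/\sigma$, take $j=n$, so that $b_n=\sigma$. The set $H_n$ is proper. Indeed, the subspaces containing a fixed isotropic subspace of dimension $k-1$ form a quadric or a projective space. It contains a curve of degree $d$ through two non-orthogonal points: take a curve of bidegree $(2,d-2)$ in $\p^1\times\p^1$, or a cover of a non-isotropic line.

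For $\G_Q(n,2n)$, take $j=n-d\geq2$. Then $b_j=2j$ and $\delta_j-b_jd=\binom j2>0$, in agreement with \cite{PP}.

For $\G_\omega(n,2n)$, take $j=n-\lfloor d/2\rfloor$. A curve in $(\p^1)^{n-j}\subset Y_j$ with nonconstant projections determines the fixed isotropic subspace of dimension $j$. So \eqref{excess} holds, with $b_j=j$. Finally $\delta_j=2j(n-j)+\binom{j+1}2>jd$ for $d\le2n-2$.

\subsection{Exceptional types}

Covers of lines give too large a family for $d=3$, except on $E_6/P_1$, $E_7/P_7$ and $F_4/P_4$. They also do so for $d=4$ on $E_7/P_2$, $E_8/P_1$ and $G_2/P_2$, and for $d=4,5$ on $E_8/P_2$. Lemma \ref{path} covers the following cases.
\[
\begin{array}{ccccc}
\hline
X&j&b_j&\delta_j&d\\ \hline
\text{interior node}&\text{nearest end}&1&d(X)-1&4\le d<d(X)\\
E_n/P_2&n&3&16,\ 27,\ 57&n-2\le d<d(X)\\
E_8/P_1&8&6&57&7,8,9\\
E_8/P_1&6&15&97&5,6\\
E_7/P_1&2&10&42&4\\
E_8/P_8&5&25&104&4\\
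E_6/P_1&4&9&29&3\\
E_7/P_7&5&15&50&3\\ \hline
\end{array}
\]
Four arguments complete the list.

\emph{Degree $3$ on $F_4/P_4$.} This variety is a hyperplane section of $E_6/P_1$ and contains planes. They form a family of dimension at least $29-3$. So plane cubics give a family of dimension at least $35>33$.

\emph{Degree $4$ on $E_7/P_7$ and $F_4/P_1$.} Use $Y_1=\Q_{10}$ and $Y_4=\Q_5$, for which $(b_j,\delta_j)$ is $(8,33)$ and $(3,15)$. Two non-collinear points of the quadric lie in no other translate. This follows from the proof of Lemma \ref{path}, applied to two opposite vertices of the face. A curve of bidegree $(2,d-2)$ in $\p^1\times\p^1$ contains such points. So \eqref{excess} holds for all $d\geq4$.

\emph{Degree $5$ on $F_4/P_1$ and $G_2/P_2$.} The curves contained in a translate of $\Q_5$, respectively in a line, form a closed set of dimension at least $5c_1(X)$. Each such curve spans an abelian subalgebra of $\fg$. But $X$ contains the flag variety of a subgroup $SL_3$ generated by long roots. Embed $C$ as a plane cubic, and send $x\in C$ to the flag formed by $x$ and the line joining it to a fixed point of $C$. This morphism has degree $3+2$ and its span is not abelian. So the closed set is proper.

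\emph{Degree $5$ on $E_7/P_1$ and $E_8/P_8$.} Let $\Pi\subset X$ be a line, respectively a $\p^3$. These spaces form families of dimensions $47$ and $104$. The points collinear with all of $\Pi$ form a cone with vertex $\Pi$ over $Y=\G(2,6)$, respectively $Y=\G(2,5)$. Consider the pairs $(\Pi,f)$, where $f$ has degree $5$ and maps to this cone minus its vertex. Every component of the variety of pairs has dimension at least
\[
47+30+10=87>85,\qquad\text{respectively}\qquad104+25+20=149>145 .
\]
It remains to find one $f$ which determines $\Pi$. Realise $C$ as a linear section $\p^4\cap\G(2,5)\subset Y$, and lift it to the cone. Since $X$ is cut out by quadrics, the span of $f(C)$ meets $X$ inside the cone, hence exactly in $f(C)$. Let $x$ be collinear with every point of $f(C)$. We show that $x\in\Pi$.

In an adjoint variety of type $E$, the points collinear with two non-collinear points lie in a quadric contained in $X$, or there is at most one of them. One sees this by moving the two points to root spaces. The curve $f(C)$ lies in no such quadric, so $x$ is collinear with all of $\Pi$. If $x\notin\Pi$, its image in $Y$ is collinear with all of $C$. Then $C$ lies in a cone over a Segre variety, and one of its two projections has degree at most $2$. Two distinct points of $C$ with the same projection span a line of $Y$. This contradicts $\p^4\cap Y=C$, and completes the proof of Theorem \ref{main}.

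\end{document}
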